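\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\MD}{\mathsf{MD}}
\newcommand{\lead}{\mathsf{lead}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\List}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\Gb}{\overline G}

\title{\textbf{Modular decomposition from one matrix--vector product}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modular decomposition tree $\MD(G)$ of a graph with $n$ vertices and $m$ edges can be computed in time $O(n+m)$, and the known algorithms need repeated access to the edges. We show that one short number per vertex is enough. Give every vertex a random label of polylogarithmic length, and record for every vertex the sum of the labels of its neighbours. From the labels and these sums, $\MD(G)$ can be computed with high probability in time $n\,(\log n)^{O(1)}$, whatever the number of edges. Consequently, $\MD(G)$ can be computed in near-linear time from any compressed representation that supports fast multiplication by the adjacency matrix. It can also be computed in one pass over a stream of edge insertions and deletions, with polylogarithmic time per update and $n\,(\log n)^{O(1)}$ bits of memory. The bounds are optimal up to polylogarithmic factors, and the streaming result requires randomization.
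\end{abstract}

\section{Introduction}

A \emph{module} of a graph is a set of vertices that cannot be told apart from outside: every other vertex is adjacent to all of them or to none. Gallai~\cite{Gallai} showed that all the modules of a graph $G$ are described by one labelled tree, the \emph{modular decomposition tree} $\MD(G)$. Computing this tree is the first step of many recognition, orientation and parameterized algorithms; see the survey~\cite{HP}.

The tree has $O(n)$ nodes, while the graph may have $\Theta(n^2)$ edges. So linear time is the final answer only if the graph is given as a static list of edges that fits in memory. We ask how much of the graph is needed to find the tree. Throughout, $\Ot(\cdot)$ hides factors polylogarithmic in $n$.

\subsection{Previous algorithms}

\paragraph{Algorithms on adjacency lists.}
The bound $O(n+m)$ was first reached by McConnell and Spinrad~\cite{MS} and by Cournier and Habib~\cite{CH}. Corneil, Habib, Paul and Tedder~\cite{CHPT} obtain it with a simpler algorithm based on LexBFS. Like Ehrenfeucht, Gabow, McConnell and Sullivan~\cite{EGMS}, they choose a pivot vertex and compute the chain of strong modules containing it. In these algorithms, the edges to be examined next depend on those already examined.

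\paragraph{Restricted graph classes.}
Better bounds are known when the whole graph has a short description. The decomposition of a permutation graph can be read from a permutation model~\cite{BCMR}. It can be maintained under updates as long as the graph remains a cograph~\cite{SS} or a permutation graph~\cite{CP}. Kari, Matamala, Rapaport and Salo~\cite{KMRS} recognize cographs from one short fingerprint of each neighbourhood. Montealegre, Perez-Salazar, Rapaport and Todinca~\cite{MPRT} reconstruct the graphs of any small hereditary class from such messages. Arbitrary graphs cannot be reconstructed from $o(n^2)$ bits.

\paragraph{Linear sketches.}
Ahn, Guha and McGregor~\cite{AGM} compute connected components from a linear sketch of $\Ot(n)$ bits. Sun, Woodruff, Yang and Zhang~\cite{SWYZ} study graph problems under matrix--vector queries. Auza and Lee~\cite{AL} decide connectivity with polylogarithmically many \emph{adaptive} products by the adjacency matrix, and leave the non-adaptive case open. Connectivity only tells whether the root of $\MD(G)$ is a parallel node. We know of no earlier sketch of near-linear size for the whole tree, or even for deciding whether an arbitrary graph has a non-trivial module.

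\subsection{Decomposing a graph from its neighbourhood sums}

Let $A$ be the adjacency matrix of $G$. Our result (Theorem~\ref{th:main}) is the following.

\begin{quote}
\emph{There is a random vector $\lambda$, independent of $G$ and with integer entries of $O(\log^9 n)$ bits, such that $\MD(G)$ can be computed from $\lambda$ and $A\lambda$ in time $\Ot(n)$, with high probability.}
\end{quote}

Thus the term $m$ in the running time of~\cite{CHPT} is replaced by the cost of one matrix--vector product. That cost is always $\Ot(n+m)$, and it is $\Ot(n)$ for many dense graphs given in compressed form. Moreover, $A\lambda$ is easily maintained under edge updates, so the edges need not be stored. The price is a small probability of error and polylogarithmic factors. On plain adjacency lists held in memory, the linear time algorithms remain faster.

Here is the main difficulty. One can grow a module by repeatedly adding a \emph{splitter}, that is, an outside vertex with both a neighbour and a non-neighbour in the current set. A sketch finds a splitter of any set fixed in advance. But the growth may take $n$ steps, and each set depends on the earlier answers of the sketch, so this guarantee does not apply.

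We therefore begin with a preprocessing step that groups the vertices into \emph{blocks} and sorts the blocks into $O(\log n)$ lists. Every module that we look for is a union of blocks, and we grow it by taking its blocks from each list in order. Only $n^{O(\log n)}$ sets can then occur, and a sketch of polylogarithmic size is correct on all of them. The preprocessing is shared by all the pivots, which keeps the total time near-linear.

We borrow the use of pivots from~\cite{EGMS,CHPT}. The cancellation of internal edges in a sum of sketches, and merging rounds with fresh randomness, come from~\cite{AGM}. Lemma~\ref{lem:sampler} is a version of standard $\ell_0$-sampling~\cite{JST}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls modular decomposition and sets up the sketches. Section~\ref{sec:blocks} describes the preprocessing step. Section~\ref{sec:grow} computes the strong modules containing a pivot. Section~\ref{sec:full} assembles the tree, proves the main theorem and derives its consequences.

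\section{Preliminaries}\label{sec:prelim}

\subsection{Basic concepts}

The graph $G$ is simple and undirected, with vertex set $V=\{1,\dots,n\}$ and $n\ge2$. Its complement is $\Gb$. We write $\one_S$ for the indicator vector of a set $S$, $e_v$ for $\one_{\{v\}}$, and $A_v$ for $\one_{N(v)}$. For $v\in S$, we set
\[z(S,v)=\one_{N(v)\setminus S}.\]
If $S$ is a module, this vector does not depend on $v$, and we denote it by $z_S$.

\emph{With high probability} means with probability at least $1-n^{-c}$, for an arbitrary constant $c$ fixed in advance. We set $J=\lceil\log_2 n\rceil$, $R=J+1$ and $t=CJ^2$, where $C$ is a sufficiently large integer depending on $c$. All numbers will have $\Ot(1)$ bits, so arithmetic takes time $\Ot(1)$.

\subsection{Modular decomposition}

A \emph{splitter} of $S\subseteq V$ is a vertex outside $S$ that has a neighbour and a non-neighbour in $S$. A \emph{module} is a non-empty set with no splitter. The union of two intersecting modules is a module. A module $M$ is \emph{strong} if every module that meets $M$ contains $M$ or is contained in $M$. Ordered by inclusion, the strong modules form a tree with fewer than $2n$ nodes, whose root is $V$ and whose leaves are the singletons.

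\begin{theorem}[\cite{Gallai}, see also~\cite{HP}]\label{th:gallai}
Every internal node of this tree has exactly one of three types:
\begin{itemize}
\item \emph{series}: its children are pairwise adjacent;
\item \emph{parallel}: its children are pairwise non-adjacent;
\item \emph{prime}: each child is adjacent to some other child and non-adjacent to some other child.
\end{itemize}
A series node has no series child, and a parallel node has no parallel child. The modules that are not strong are the unions of at least two, but not all, of the children of a series or parallel node.
\end{theorem}

The tree labelled with these types is $\MD(G)$. Complementing $G$ preserves the modules and exchanges the series and parallel types. The next observation is immediate from the definition.

\begin{observation}\label{obs:size}
If a module $S$ meets a strong module $M$ and $|S|\le|M|$, then $S\subseteq M$.
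\end{observation}

\subsection{Samplers and splitters}

\begin{definition}
Give each vertex $v$ an independent random \emph{level} in $\{0,\dots,J\}$, which is at least $j$ with probability $2^{-j}$. The associated \emph{sampler} is the matrix $\Phi$ with rows indexed by the pairs $(j,i)$, $0\le j\le J$, $0\le i<2t$, and columns indexed by $V$. Its entry in row $(j,i)$ and column $v$ is $v^i$ if $v$ has level $j$, and $0$ otherwise.
\end{definition}

A sampler defines a total order $\prec$ on $V$: higher levels come first, and ties are broken by vertex number. For a vector $f\ne0$, we let $\lead(f)$ be the first vertex of its support. We compare vectors lexicographically, so $f>g$ means that $f-g$ is positive at $\lead(f-g)$. We call $f$ \emph{decodable} if $f=0$, or if at most $t$ vertices of its support have the level of $\lead(f)$.

\begin{lemma}\label{lem:sampler}
A fixed vector $f\in(\frac12\mathbb Z)^V$ is decodable with probability at least $1-(J+1)2^{-t}$. If it is, then from $\Phi f$ we can decide whether $f=0$, and otherwise compute $\lead(f)$ and the value of $f$ there, in time $\Ot(1)$.
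\end{lemma}

\begin{proof}
Let $j<J$, and condition on the set of support vertices of level at least $j$. If there are more than $t$ of them, the probability that none has level greater than $j$ is at most $2^{-t}$. The probability that more than $t$ vertices have level $J$ is at most $\binom n{t+1}n^{-t-1}\le2^{-t}$. The first claim follows.

Let $f\neq 0$ be decodable, let $j$ be the level of $\lead(f)$, and let $U$ be the set of support vertices of level $j$. The rows of $\Phi f$ for higher levels vanish. Those for level $j$ are the sums $p_i=\sum_{v\in U}f(v)v^i$, which are not all zero because Vandermonde matrices are invertible. This identifies $j$. We conclude by Prony's method. The matrix $(p_{i+i'})_{0\le i,i'<t}$ has rank $|U|$. The coefficients of $\prod_{v\in U}(X-v)$ solve an invertible linear system in the $p_i$. The integer roots of this polynomial give $U$, and a Vandermonde system gives the values. Each step is polynomial in $t$ and in the bit length.
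\end{proof}

Decoding is always stopped after this time bound. On other inputs it may fail or give a wrong answer.

For every sampler $\Phi$ that we use, we assume that $\Phi A_v$ is known for every vertex $v$. These vectors are the rows of $A\Phi^{\mathsf T}$, and Section~\ref{sec:main} packs them into one product. They also give the corresponding data for $\Gb$, namely $\Phi\one_V-\Phi e_v-\Phi A_v$.

To find splitters, we associate with $v\in S\subseteq V$ the $n\times n$ matrix
\[
Y(S,v)=\sum_{u\in S}\bigl(e_u(A_u-z)^{\mathsf T}-(A_u-z)e_u^{\mathsf T}\bigr),\qquad z=z(S,v).
\]
Since $A$ is symmetric and $z$ vanishes on $S$, an entry of $Y=Y(S,v)$ is zero when both of its indices are in $S$. It is also zero when neither is. For $u\in S$ and $w\notin S$, we have
\begin{equation}\label{eq:Y}
Y_{uw}=-Y_{wu}=A_{uw}-A_{vw}.
\end{equation}
So $Y=0$ if and only if $S$ is a module. Given two independent samplers $\Phi$ and $\Psi$, the \emph{cut sketch} of $(S,v)$ is
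\[
\Phi Y\Psi^{\mathsf T}=\sum_{u\in S}\bigl(\Phi e_u(\Psi A_u)^{\mathsf T}-\Phi A_u(\Psi e_u)^{\mathsf T}\bigr)-\Phi\one_S(\Psi z)^{\mathsf T}+\Phi z(\Psi\one_S)^{\mathsf T}.
\]
By keeping running sums, we can update it in time $\Ot(1)$ when a vertex $u$ is added to $S$, provided that we know $A_{uv}$. The pair $(\Phi,\Psi)$ is \emph{reliable} for $(S,v)$ if every row of $Y$ is decodable for $\Psi$ and every column of $Y\Psi^{\mathsf T}$ is decodable for $\Phi$.

\begin{lemma}\label{lem:splitter}
The pair is reliable for a fixed $(S,v)$ with probability at least $1-2^{-t/2}$. If it is, then from the cut sketch we can decide whether $S$ is a module, and otherwise compute a splitter $w$ of $S$ and the bit $A_{vw}$, in time $\Ot(1)$.
\end{lemma}

\begin{proof}
The matrix $Y\Psi^{\mathsf T}$ is independent of $\Phi$. So the probability bound follows from Lemma~\ref{lem:sampler}, applied to $n$ rows and $2t(J+1)$ columns.

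Assume reliability, and decode every column of $Y\Psi^{\mathsf T}$. A row of this matrix vanishes only if the same row of $Y$ does. Hence, if all the columns vanish, $S$ is a module. Otherwise, let $a$ be the first of their leads in the order of $\Phi$. We know the whole row $a$ of $Y\Psi^{\mathsf T}$, because the columns with a later lead, or with none, are zero there. Decoding this row gives a non-zero entry $Y_{ab}$ and its value. By~\eqref{eq:Y}, the one of $a,b$ that lies outside $S$ is a splitter $w$, and the sign of the entry gives $A_{vw}$.
\end{proof}

\section{Preprocessing step: blocks and lists}\label{sec:blocks}

\subsection{Pivots, classes and targets}\label{sec:classes}

The algorithm performs independent \emph{trials}. A trial has a \emph{scale} $k\in\{2,4,\dots,2^J\}$ and a set $Q$ of \emph{pivots}, which contains each vertex independently with probability $1/k$. In this section and the next, we fix one trial.

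\begin{definition}
For $x\in Q$, an \emph{$x$-target} is a strong module $M$ with $M\cap Q=\{x\}$ and $|M|\le k$.
\end{definition}

Partition $V\setminus Q$ into \emph{classes}, two vertices being in the same class when they have the same neighbours in $Q$. For a pivot $x$, set
\[
L_x=\{v\notin Q: N(v)\cap Q=N(x)\cap Q\},\qquad
H_x=\{v\notin Q: N(v)\cap Q=(N(x)\cap Q)\cup\{x\}\}.
\]
Each of these sets is a class or is empty. The pivot $x$ is adjacent to all of $H_x$ and to none of $L_x$. No vertex of $Q\setminus\{x\}$ is a splitter of an $x$-target $M$, so
\begin{equation}\label{eq:LH}
M\subseteq\{x\}\cup L_x\cup H_x .
\end{equation}
Passing to $\Gb$ preserves the classes and the targets, and exchanges $L_x$ and $H_x$.

To compute these sets, we use a sampler $\Xi$ and the vectors $\Xi\one_{N(v)\cap Q}$. These are the rows of $A\Xi_Q^{\mathsf T}$, where $\Xi_Q$ is $\Xi$ with the columns outside $Q$ set to zero. With high probability, all differences between the vectors $\one_{N(v)\cap Q}$ for $v\in V$ and $\one_{N(x)\cap Q}+e_x$ for $x\in Q$ are decodable. Two of these vectors are then equal exactly when their images under $\Xi$ are equal. Sorting the images gives the classes and identifies every $L_x$ and $H_x$, in time $\Ot(n)$.

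In the rest of this section, we fix a class $P$. It may be equal to $L_x$ for many pivots $x$, and we treat them all at once.

\begin{definition}
A set $K\subseteq P$ is \emph{safe} if, for every pivot $x$ with $L_x=P$ and every $x$-target $M$, either $K\subseteq M$ or $K\cap M=\emptyset$.
\end{definition}

Singletons are safe, and so is the union of two intersecting safe sets.

\begin{lemma}\label{lem:safe}
Let $P=L_x$ and let $M$ be an $x$-target.
\begin{enumerate}
\item A vertex of $P$ that has a neighbour in $M$ belongs to $M$.
\item If $w$ is a splitter of a safe set $K$, then $K\subseteq M$ if and only if $w\in M$.
\item Every pair of adjacent vertices of $P$ is safe, and so is every module of $G$ contained in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a vertex is not adjacent to $x\in M$. If it were outside $M$, it would be a splitter of $M$.

(2) If $K\subseteq M$, then $w\in M$ because $M$ has no splitter. If $w\in M$, then a neighbour of $w$ in $K$ belongs to $M$ by (1), and so $K\subseteq M$.

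(3) The first claim follows from (1). A module contained in $P$ misses $x$, so it does not contain $M$. Since $M$ is strong, the module is contained in $M$ or disjoint from it.
\end{proof}

\subsection{Signatures}

We merge safe sets in $R$ rounds. At the start of a round, $P$ is partitioned into safe sets called \emph{clusters}, each either \emph{active} or \emph{frozen}. Round $r$ uses three fresh samplers $\Theta_r,\Phi_r,\Psi_r$. The order $\prec$, leads and lexicographic comparisons always refer to $\Theta_r$ when we deal with objects of round $r$.

Let $\F_r$ consist of the following $O(n^2)$ vectors:
\begin{itemize}
\item the vectors $A_v$ and $z(K,v)$, for $K$ an active cluster and $v\in K$, together with all vectors obtained from one of them by setting one coordinate to $\frac12$;
\item the vectors $z_M$, for $M$ a strong module.
\end{itemize}
This family is used only in the analysis. The round is \emph{sound} if every difference of two vectors of $\F_r$ is decodable for $\Theta_r$, and $(\Phi_r,\Psi_r)$ is reliable for $(K,v)$ whenever $K$ is active and $v\in K$. The clusters at the start of the round are independent of its samplers. So every round is sound with high probability, by Lemmas~\ref{lem:sampler} and~\ref{lem:splitter}.

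The next lemma gives each active cluster a vector that plays the role of its row in the adjacency matrix.

\begin{lemma}\label{lem:signature}
In a sound round, we can assign to each active cluster $K$ a \emph{signature} $\rho_K\in\F_r$, with entries in $\{0,\frac12,1\}$, such that:
\begin{enumerate}
\item For $y\notin K$: if $\rho_K(y)>0$ then $y$ has a neighbour in $K$, and if $\rho_K(y)<1$ then $y$ has a non-neighbour in $K$.
\item Either $K$ is a module and $\rho_K=z_K$, or $\rho_K$ takes the value $\frac12$ at exactly one vertex. This vertex is a splitter of $K$, called the \emph{mark} of $K$.
\item Either $\rho_K$ vanishes on $K$, or $K$ has a mark that precedes all the vertices of $K$.
\end{enumerate}
The vector $\Theta_r\rho_K$ and the mark are computed in time $\Ot(|K|)$.
\end{lemma}

\begin{proof}
Let $v$ be the first vertex of $K$, and decode $A_u-A_v$ for each $u\in K$.

Suppose that one of these differences has a lead $w\prec v$. Then $w\notin K$, so $w$ is a splitter of $K$, and the value at $w$ tells us $A_{vw}$. We let $\rho_K$ be $A_v$ with coordinate $w$ set to $\frac12$.

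Otherwise, all the differences vanish before $v$. The value of $A_u-A_v$ at $v$ is $A_{uv}$. So $u$ is adjacent to $v$ exactly when this difference has lead $v$, and we know $N(v)\cap K$. We can thus compute $\Theta_r z(K,v)$ and the cut sketch of $(K,v)$, and apply Lemma~\ref{lem:splitter}. If $K$ is a module, we set $\rho_K=z(K,v)$. If we get a splitter $w$, we let $\rho_K$ be $z(K,v)$ with coordinate $w$ set to $\frac12$.

In each case, $\rho_K$ agrees with $A_v$ outside $K$, except at the mark. The three properties follow, and $\Theta_r\rho_K$ is obtained by linearity.
\end{proof}

\subsection{Computing the blocks}

\begin{algo}[\textsf{Blocks}]\label{alg:blocks}
Start with every vertex of $P$ as an active cluster. For $r=1,\dots,R$, do the following.
\begin{enumerate}
\item Compute the signatures of the active clusters.
\item If an active cluster has the same mark as another one, or has no mark and the same signature as another one, \emph{link} it to one such cluster. Let $\mathcal U$ be the set of active clusters that have not been given a link.
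\item For each $K\in\mathcal U$, look for $K'\in\mathcal U$ such that $\rho_K>\rho_{K'}$ and the vertex $y=\lead(\rho_K-\rho_{K'})$ belongs to $P$. If there is one, link $K$ to the cluster containing $y$.
\item Freeze the active clusters that have still not been given a link. They are the \emph{cores} of round $r$. Store them in a list $\List_r$, sorted by decreasing signature.
\item Replace each connected component of the graph of links by the union of its clusters. The union is frozen if it contains a frozen cluster, and active otherwise.
\end{enumerate}
The final clusters are the \emph{blocks} of $P$.
\end{algo}

A core keeps its vertex set and its signature, even if the frozen cluster containing it grows later.

\begin{lemma}\label{lem:blocks}
If all rounds are sound, Algorithm~\ref{alg:blocks} runs in time $\Ot(|P|)$. Every block is safe and contains exactly one core. Two cores $K,K'$ of the same list have distinct signatures, and
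\begin{equation}\label{eq:outside}
\lead(\rho_K-\rho_{K'})\notin P .
\end{equation}
\end{lemma}

\begin{proof}
We first check that every link joins two distinct clusters whose union is safe. For clusters with a common mark, this follows from Lemma~\ref{lem:safe}(2). Two unmarked clusters with the same signature are modules with the same outside neighbours. Their union is a module, and Lemma~\ref{lem:safe}(3) applies.

The clusters of $\mathcal U$ have distinct signatures, and no two share a mark. Consider a link made in step~3. We claim that $y\notin K$. If $\rho_K$ vanishes on $K$, this holds because $\rho_K(y)>0$. Otherwise, $K$ has a mark $w$ preceding all its vertices. As $\rho_{K'}(w)\ne\frac12$, we get $y\preceq w$, and again $y\notin K$. Now $\rho_K(y)>0$ shows that $y$ has a neighbour in $K$. Since $y\in P$, the union is safe by Lemma~\ref{lem:safe}(3).

After step~4, every active cluster has one outgoing link, and frozen clusters have none. So a component of the graph of links contains either exactly one frozen cluster, or no frozen cluster and at least two active ones. Hence every frozen cluster contains exactly one core. Moreover, the number of active clusters is at least halved in each round, and none is left after $R$ rounds. If two cores of a round violated~\eqref{eq:outside}, the one with the larger signature would have been linked in step~3.

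In a sound round, two signatures are compared in time $\Ot(1)$ by Lemma~\ref{lem:sampler}. Steps~2 and~4 are done by sorting. For step~3, we sort $\mathcal U$ and build the compacted trie of its signatures from the leads of consecutive differences. Each internal node of the trie \emph{branches} on a vertex $y$, and its children are ordered by decreasing value at $y$. A leaf is to be linked exactly when it lies below a non-last child of a node that branches on a vertex of $P$. One traversal finds these leaves. Thus each round takes time $\Ot(|P|)$.
\end{proof}

We run Algorithm~\ref{alg:blocks} on every class, once in $G$ and once in $\Gb$. This takes time $\Ot(n)$. The same samplers serve for all these runs, and with high probability all their rounds are sound. From now on we assume that they are, and that the classes have been computed correctly.

\section{Computing the strong modules containing a pivot}\label{sec:grow}

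Fix a pivot $x$. We use the blocks and lists of $L_x$ computed in $G$, and those of $H_x$ computed in $\Gb$. This gives at most $2R$ lists. Definitions and proofs are written for $L_x$. They apply to $H_x$ by exchanging $G$ and $\Gb$.

\subsection{Closed sets}

\begin{definition}
Let $K$ be a core in a list of $L_x$. Its \emph{predecessor} $\pred_x(K)$ is the last core $K'$ before $K$ in that list such that $\lead(\rho_{K'}-\rho_K)\in H_x$, if there is one.
\end{definition}

Predecessors can be found in time $\Ot(1)$, after a preparation in time $\Ot(n)$ that is common to all pivots. Build the compacted trie of each list. Let $a$ be the lowest ancestor of $K$, possibly $K$ itself, that is not a first child and whose parent branches on a vertex of $H_x$. Then $\pred_x(K)$ is the leaf just before the first leaf below $a$. To find $a$, group the non-first children by the class of the vertex on which their parent branches. Within a group, the intervals of leaves are nested or disjoint. Their endpoints cut the list into segments on which the innermost interval is constant. We store these segments and use binary search.

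\begin{lemma}\label{lem:pred}
Let $M$ be an $x$-target and let $K_1,\dots,K_p$ be the cores of one list that are contained in $M$, in list order. Then $K_1$ has no predecessor, and $\pred_x(K_i)=K_{i-1}$ for $1<i\le p$.
\end{lemma}

\begin{proof}
We first show that if $K\subseteq M$ and $K'=\pred_x(K)$, then $K'\subseteq M$. Let $y=\lead(\rho_{K'}-\rho_K)\in H_x$. Since $\rho_{K'}(y)>\rho_K(y)$, Lemma~\ref{lem:signature}(1) shows that $y$ has a neighbour in $K'$ and a non-neighbour in $K$. As $y$ is adjacent to $x$ and $M$ has no splitter, $y\in M$. By Lemma~\ref{lem:safe}(1), $K'$ meets $M$. Since $K'$ is safe, $K'\subseteq M$. In particular, $K_1$ has no predecessor.

Now let $i>1$ and $y=\lead(\rho_{K_{i-1}}-\rho_{K_i})$. By~\eqref{eq:outside}, $y\notin L_x$. So $y$ has a neighbour in $K_{i-1}$ and a non-neighbour in $K_i$, which forces $y\in M$. Also $y\neq x$, because $x$ has no neighbour in $L_x$. By~\eqref{eq:LH}, $y\in H_x$. Hence $\pred_x(K_i)$ exists, and it is $K_{i-1}$ or a core between $K_{i-1}$ and $K_i$. It is contained in $M$, so it is $K_{i-1}$.
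\end{proof}

\begin{definition}
A set $S$ is \emph{closed} if it is the union of $\{x\}$ and some blocks of $L_x$ and $H_x$, and if it contains the predecessor of every core that it contains, whenever that predecessor exists.
\end{definition}

\begin{corollary}\label{cor:count}
Every $x$-target is closed and has at most $(n+1)^{2R}$ closed subsets.
\end{corollary}

\begin{proof}
A target is closed by~\eqref{eq:LH} and Lemmas~\ref{lem:blocks} and~\ref{lem:pred}. A closed subset is determined by the cores that it contains. In each of the at most $2R$ lists, these cores form an initial segment of $K_1,\dots,K_p$.
\end{proof}

\subsection{Leaving a module}

Once the current set is a module, there is no splitter to add. We then need another way to find a vertex of the next module.

\begin{definition}
Let $S$ be a closed module. In each list of $L_x$, use binary search to find the core $K^+$ with the smallest signature at least $z_S$, and the core $K^-$ with the largest signature less than $z_S$. For each $K^*\in\{K^+,K^-\}$ that exists, select one vertex of $K^*$, and also the vertex $\lead(\rho_{K^*}-z_S)$ if this difference is non-zero. Do the same for $H_x$ in $\Gb$. The selected vertices are the \emph{seeds} of $S$.
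\end{definition}

There are at most $8R$ seeds. Since $z_S=A_x-\one_{S\cap H_x}$, we can maintain $\Theta_r z_S$ for every $r$ as $S$ grows, and likewise in $\Gb$. The seeds are then computed in time $\Ot(1)$. Some of the searches may involve vectors that are not decodable, and so produce arbitrary seeds or none. The next lemma allows for this.

\begin{lemma}\label{lem:seed}
If a closed module $S$ is properly contained in an $x$-target $M$, then some seed of $S$ belongs to $M\setminus S$.
\end{lemma}

\begin{proof}
Let $M'\subseteq M$ be the smallest strong module that properly contains $S$. If $S$ is strong, we exchange $G$ and $\Gb$ if necessary, so that $M'\setminus S$ meets $L_x$. If $S$ is not strong, it is a union of children of $M'$, and we exchange $G$ and $\Gb$ if necessary, so that $M'$ is parallel. Then $M'\setminus S\subseteq L_x$ and $z_S=z_{M'}$.

In both cases, the vector $z=z_S$ belongs to every $\F_r$, so the searches in the lists of $L_x$ are exact. Moreover, $M\setminus S$ meets $L_x$. As $M$ and $S$ are closed, $M\setminus S$ contains a block of $L_x$, and hence a core $K$. We work in the list of $K$.

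The vectors $\rho_K$ and $z$ agree outside $M\setminus S$. Indeed, at a vertex $y\notin M$, both equal $A_{xy}$, by Lemma~\ref{lem:signature}(1) and because $y$ is not a splitter of $M$. On $S$, both vanish, because the vertices of $K$ are non-adjacent to $x$ and hence to the whole module $S$.

If $\rho_K=z$, then $K^+=K$ and we are done. Otherwise, let $y=\lead(\rho_K-z)$, so that $y\in M\setminus S$. Let $K^*=K^+$ if $\rho_K>z$, and $K^*=K^-$ if $\rho_K<z$. Then $\rho_{K^*}$ lies lexicographically between $z$ and $\rho_K$, so it agrees with both before $y$. If $\rho_{K^*}(y)\ne z(y)$, then $y$ is a seed, and we are done.

Suppose finally that $\rho_{K^*}(y)=z(y)$. Then $K^*\neq K$ and $y=\lead(\rho_{K^*}-\rho_K)$. By~\eqref{eq:outside} and~\eqref{eq:LH}, $y\in H_x$. Hence $\rho_{K^*}(y)=z(y)=1$, and $y$ has a neighbour in $K^*$. By Lemma~\ref{lem:safe}(1) and the safety of $K^*$, we get $K^*\subseteq M$.

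It remains to see that $K^*$ is disjoint from $S$. Since $z(y)=1$, we have $\rho_K<z$. Thus $K^*=K^-$ and $\rho_{K^*}<z$. But the signature of a core contained in $S$ equals $z$ outside $S$, and $z$ vanishes on $S$, so that signature is at least $z$. Hence $K^*\not\subseteq S$. As $S$ is closed, $K^*$ is disjoint from $S$, and the seed selected in $K^*$ lies in $M\setminus S$.
\end{proof}

\subsection{Growing the modules}

Let $S$ be closed and let $y\in(L_x\cup H_x)\setminus S$. To \emph{absorb} $y$, we add to $S$ the block of $y$, then the block containing the predecessor of its core, and so on. We stop when there is no predecessor or when it is already in the set. The result is closed. By Lemma~\ref{lem:pred}, if $S\cup\{y\}$ is contained in an $x$-target, then so is the result.

We use two fresh pairs of samplers, the \emph{testing pair} and the \emph{search pair}. For both, we maintain the cut sketch of $(S,x)$. This is possible because we know that $N(x)\cap S=H_x\cap S$.

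\begin{algo}[\textsf{Grow}]\label{alg:grow}
Set $S=\{x\}$ and repeat the following \emph{phase}.
\begin{enumerate}
\item For each seed $y$ of $S$, start a \emph{process} with its own set $S'=S$, and let it absorb $y$.
\item Whenever a process completes an absorption, it uses the testing pair to decide whether $S'$ is a module. If not, it obtains a vertex from the search pair by Lemma~\ref{lem:splitter}, and absorbs that vertex.
\item Discard a process if a decoding fails, if it is to absorb a vertex outside $(L_x\cup H_x)\setminus S'$, or if its size would exceed $k$.
\item Run the processes in lockstep, each adding one vertex per step. As soon as one of them declares a module $S'$, \emph{record} it, set $S=S'$, and end the phase. If all processes are discarded, stop.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:grow}
Algorithm~\ref{alg:grow} runs in time $\Ot(k)$. With high probability, for every pivot $x$, all the recorded sets are modules, and every $x$-target other than $\{x\}$ is recorded.
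\end{lemma}

\begin{proof}
A process stores only its running sums and the vertices that it adds. So one step of the at most $8R$ processes costs $\Ot(1)$. A successful phase has as many steps as the number of vertices it adds to $S$, and the last phase has at most $k$ steps. This proves the time bound.

The blocks and predecessors are independent of the two new pairs. By Corollary~\ref{cor:count}, all the targets together have at most $2n(n+1)^{2R}=2^{O(J^2)}$ closed subsets. As $t=CJ^2$, with high probability the search pair is reliable for $(S',x)$ whenever $S'$ is a closed subset of an $x$-target.

Next, consider the execution in which every module test is answered correctly. It is independent of the testing pair, and it makes polynomially many tests. With high probability, the testing pair is reliable for all of them. The actual execution then coincides with this one, so all the recorded sets are modules.

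Let $M$ be an $x$-target, and suppose that a phase starts with $S\subsetneq M$. By Lemma~\ref{lem:seed}, some process starts from a seed in $M\setminus S$. Each absorption of this process ends in a closed subset $S'$ of $M$. If $S'$ is not a module, the search pair returns a true splitter, which lies in $M\setminus S'$. So this process is never discarded, and it reaches a module of size at most $|M|$ unless the phase ends earlier. Since the processes run in lockstep, the phase records a module of size at most $|M|$. This module contains $x$, so it is contained in $M$ by Observation~\ref{obs:size}. The recorded sets strictly increase, and therefore $M$ is eventually recorded.
\end{proof}

\section{Assembly step and full algorithm}\label{sec:full}

\subsection{Assembly step}

A run of Algorithm~\ref{alg:grow} yields a chain of modules $\{x\}=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_p$. We encode it by the \emph{pairs} $xv$ for $v\in S_p\setminus\{x\}$, where $xv$ has \emph{weight} $|S_i|$ if $v\in S_i\setminus S_{i-1}$. For each pair, we know whether it is an edge of $G$.

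\begin{lemma}\label{lem:assemble}
Suppose that we are given such chains, with $q$ pairs in total, and that every strong module with at least two vertices occurs in one of them. Then $\MD(G)$ can be computed in time $\Ot(n+q)$.
\end{lemma}

\begin{proof}
For $0\le\theta\le n$, consider the connected components of the graph on $V$ formed by the pairs of weight at most $\theta$. Each component is a singleton or a connected union of recorded modules of size at most $\theta$. So it is a module. Every strong module $M$ is a component for $\theta=|M|$. Indeed, $M$ is connected by pairs of weight at most $|M|$, and no such pair leaves $M$, by Observation~\ref{obs:size}. The distinct components, over all $\theta$, thus form a tree $T$ of modules that includes all the strong modules. We compute $T$ by sorting the pairs and using union--find.

Assign every pair to the least common ancestor of its ends in $T$. Each internal node receives at least one pair. Label a node \emph{series} if all its pairs are edges, \emph{parallel} if none is, and \emph{prime} otherwise.

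Let $X$ be an internal node of $T$. Suppose first that $X$ is a prime node of $\MD(G)$. By Theorem~\ref{th:gallai}, it has the same children in both trees. It occurs in the chain of some pivot $x$, so it receives the pair $xv$ for every $v\in X$ outside the child containing $x$. These pairs include an edge and a non-edge, and $X$ is labelled prime.

Otherwise, $X$ is a series or parallel node $X'$ of $\MD(G)$, or a union of children of such a node $X'$. The children of $X'$ are nodes of $T$. So every pair assigned to $X$ joins two different children of $X'$, and $X$ is labelled with the type of $X'$.

It follows that a non-strong node has the same label as its parent in $T$. A strong node other than $V$ is labelled with its own type, and its parent in $T$ is labelled with the type of its parent in $\MD(G)$. By Theorem~\ref{th:gallai}, we obtain $\MD(G)$ by contracting the edges of $T$ that join two series nodes or two parallel nodes.
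\end{proof}

\subsection{The full algorithm}\label{sec:main}

\begin{algo}[\textsf{Modular decomposition}]\label{alg:full}
For each scale $k\in\{2,4,\dots,2^J\}$, perform $CJ$ independent trials. In each trial, compute the classes, run Algorithm~\ref{alg:blocks} on every class in $G$ and in $\Gb$, and run Algorithm~\ref{alg:grow} from every pivot. Assemble all the recorded chains by Lemma~\ref{lem:assemble}.
\end{algo}

\begin{theorem}\label{th:main}
For every constant $c$, there are independent random non-negative integers $\lambda(1),\dots,\lambda(n)$, each of $O(\log^9n)$ bits and generated in time $\Ot(1)$, and an algorithm running in time $\Ot(n)$, with the following property. For every graph $G$ on $\{1,\dots,n\}$, given only these labels and the sums
\[
\sigma(v)=\sum_{u\in N(v)}\lambda(u)\qquad(1\le v\le n),
\]
the algorithm returns $\MD(G)$ with probability at least $1-n^{-c}$.
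\end{theorem}

\begin{proof}
Let $M$ be a strong module with at least two vertices, and let $k$ be the scale with $k/2<|M|\le k$. In a trial of this scale, $M$ is a target with probability
\[
\frac{|M|}{k}\Bigl(1-\frac1k\Bigr)^{|M|-1}\ge\frac1{2e}.
\]
So, with high probability, every such module is a target in some trial. With high probability, all trials also have correct classes and sound rounds, and satisfy the conclusion of Lemma~\ref{lem:grow}. Then Algorithm~\ref{alg:full} returns $\MD(G)$, by Lemma~\ref{lem:assemble}.

By the Chernoff bound, with high probability every trial has $|Q|=O(n/k+\log n)$. Its runs of Algorithm~\ref{alg:grow} then take total time $\Ot(k|Q|)=\Ot(n)$, and they produce $\Ot(n)$ pairs. The preprocessing takes time $\Ot(n)$ per trial, and there are $O(J^2)$ trials. We stop the computation if it exceeds the resulting time bound.

It remains to define the labels. The algorithm accesses $G$ only through the products $A\Phi^{\mathsf T}$, where $\Phi$ is one of the samplers or one of the matrices $\Xi_Q$. There are $3R+5$ such matrices per trial, hence $O(J^3)$ in all, and they are chosen independently of $G$. Each has $O(J^3)$ rows, with non-negative entries of $O(J^3)$ bits. Let $\lambda(v)$ be the concatenation of the entries in column $v$ of all these matrices, written in fields of equal length, each with $J$ spare bits. It has $O(J^9)$ bits. A sum of at most $n$ labels creates no carry from one field to the next. So the fields of $\sigma(v)$ are the entries of the vectors $\Phi A_v$. The levels and the sets $Q$ can be read from the labels.
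\end{proof}

\subsection{Consequences}

\begin{corollary}[Compressed graphs]\label{cor:compressed}
Suppose that $G$ is given in a form that allows $A$ to be multiplied by a vector in time $\Ot(n+s)$, counting an addition or subtraction of entries as one operation and using no other operation on entries. Then $\MD(G)$ can be computed in time $\Ot(n+s)$, with high probability.
\end{corollary}

\begin{proof}
Compute $\sigma=A\lambda$ modulo a power of two with $O(\log^9 n)$ bits that exceeds every $\sigma(v)$, and apply Theorem~\ref{th:main}.
\end{proof}

Adjacency lists give $s=m$. A partition of the edges into complete bipartite graphs gives $s$ equal to the sum of their numbers of vertices. If their sides are intervals of a fixed vertex order, prefix sums reduce $s$ to the number of bipartite graphs. Bonnet, Geniet, Kim and Moon~\cite[Theorem~1]{BGKM} convert a signed tree model with $p$ transversal pairs into such an interval partition with $O(p)$ parts, in time $O(p\log n)$. So $\MD(G)$ can be computed from a signed tree model in time $\Ot(n+p)$. Graphs of bounded twin-width, for instance, have models with $p=O(n)$~\cite{BGKM}. Given such a model, they are decomposed in time $\Ot(n)$, although they may have $\Theta(n^2)$ edges.

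\begin{corollary}[Streams and dynamic graphs]\label{cor:stream}
There is a data structure of $\Ot(n)$ bits that processes each edge insertion or deletion in worst-case time $\Ot(1)$ and, on request, returns the modular decomposition tree of the current graph in time $\Ot(n)$, with high probability.
\end{corollary}

\begin{proof}
Store $\lambda$ and $\sigma$. When $uv$ is inserted, add $\lambda(u)$ to $\sigma(v)$ and $\lambda(v)$ to $\sigma(u)$. When it is deleted, subtract them.
\end{proof}

\begin{corollary}[One round of communication or queries]\label{cor:round}
With high probability, $\MD(G)$ can be computed from one message of $O(\log^9n)$ bits per vertex, where each message depends only on the neighbourhood of that vertex and on shared randomness. It can also be computed from $O(\log^9n)$ non-adaptive products of $A$ by vectors in $\{0,1\}^n$.
\end{corollary}

\begin{proof}
Vertex $v$ sends $\sigma(v)$. For the second claim, use one vector for each bit position of the labels.
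\end{proof}

These bounds are optimal up to polylogarithmic factors. Writing the tree takes time $\Omega(n)$. The tree determines the connected components, so a streaming algorithm needs $\Omega(n\log n)$ bits. In the model of Corollary~\ref{cor:round}, Yu~\cite{Yu} proved that deciding connectivity with error probability at most $1/4$ already requires messages of expected average length $\Omega(\log^3n)$. Finally, the usual reduction from equality testing shows that randomization is necessary.

\begin{observation}
A deterministic algorithm that computes $\MD(G)$ in one pass over the edges needs at least $\lfloor n/3\rfloor^2$ bits of memory.
\end{observation}

\begin{proof}
Let $q=\lfloor n/3\rfloor$, and take distinct vertices $a_i,b_i,w_i$ for $1\le i\le q$. Given $B,B'\in\{0,1\}^{q\times q}$, present the edges $a_iw_j$ with $B_{ij}=1$, and then the edges $b_iw_j$ with $B'_{ij}=1$. All the sets $\{a_i,b_i\}$ are modules if and only if $B=B'$, and this can be read from $\MD(G)$. So distinct matrices $B$ must lead to distinct memory states.
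\end{proof}

\section{Conclusion and perspectives}

One non-adaptive matrix--vector product determines the modular decomposition tree of an arbitrary graph, and the tree can be recovered from it in time $\Ot(n)$. As in~\cite{CHPT}, the output is the tree with the types of its nodes. The quotient graphs at the prime nodes cannot be recovered, since they may carry $\Theta(n^2)$ bits.

We have not removed the polylogarithmic factors. The label length lies between $\Omega(\log^3n)$ and $O(\log^9n)$, and we made no attempt to optimize the upper bound. We also do not know whether one pass and $\Ot(n)$ bits are compatible with a total time of exactly $O(n+m)$.

Corollary~\ref{cor:stream} rebuilds the tree at each request. It would be interesting to answer local questions, such as whether the graph is prime, in polylogarithmic time. Another natural question is whether Theorem~\ref{th:main} extends to directed graphs, or to the split decomposition.

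\end{document}
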